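\documentclass[12pt,leqno]{amsproc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}

\begin{document}

\title{Functionally compact embeddings of Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every infinite Hausdorff space is a closed nowhere dense subspace of a functionally compact space of the same weight. Here a Hausdorff space is functionally compact if all its continuous mappings into Hausdorff spaces are closed. This solves the embedding problem for functionally compact spaces, and in particular answers a question of Dickman and Porter. The same method gives a second countable C-compact space of the first category, and a separable metrizable H-set that has no coarser H-closed topology.
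\end{abstract}

\maketitle

The C-compact spaces of Viglino \cite{viglino} and the functionally compact spaces of Dickman and Zame \cite{dickman-zame} are the two main classes lying between the compact Hausdorff spaces and the minimal Hausdorff spaces. Only Tychonoff spaces embed in compact Hausdorff spaces, whereas every Hausdorff space embeds in a minimal Hausdorff space \cite{strecker-wattel}. Embeddings into spaces of the two intermediate classes were considered by Goss and Viglino \cite{goss-viglino}. Later Dickman and Porter asked whether every Hausdorff space embeds at least in a CFC space, a property weaker than functional compactness \cite{dickman-porter} (see also \cite{pearl}). We prove that every Hausdorff space has a closed embedding into a functionally compact space, with no increase of infinite weight. Our method is to represent points by pairwise disjoint closed subsets of a compact space, and to control the limits of these subsets.

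We also settle two further problems which, as far as we know, have remained open. The first is whether the Baire category theorem holds for C-compact spaces; Herrlich \cite{herrlich} showed that it fails for minimal Hausdorff spaces. The second is whether every H-set is a Kat\v{e}tov space; these two notions are compared in \cite{porter-tikoo}\cite{mcneill}, and every Kat\v{e}tov space is known to embed as an H-set. Both answers are negative, even within second countable spaces. All results are proved in ZFC.

\section{Irreducible partitions}

Throughout the paper, ``space'' means Hausdorff space. The ordinal $\omega+1$ carries its order topology, so it is a convergent sequence together with its limit $\omega$.

\begin{dfn}
Let $X$ be a space.

(1) A subset $A$ of $X$ is an {\sl H-set} if every cover of $A$ by open sets of $X$ has a finite subfamily whose closures cover $A$.

(2) $X$ is {\sl H-closed} if $X$ is an H-set in itself, and {\sl C-compact} if every closed subset of $X$ is an H-set.

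(3) $X$ is {\sl functionally compact} if every continuous mapping from $X$ into a space is closed. It is {\sl CFC} if this holds for the continuous mappings with compact fibers.

(4) $X$ is {\sl minimal Hausdorff} if it has no strictly coarser Hausdorff topology, and {\sl Kat\v{e}tov} if its topology contains an H-closed Hausdorff topology.
\end{dfn}

\begin{rmk}\label{known facts}
(1) Functional compactness was defined in \cite{dickman-zame} by means of open filter bases, and was shown there to be equivalent to the condition above.

(2) In the list compact, C-compact, functionally compact, CFC, minimal Hausdorff, H-closed, each property implies the next one \cite{viglino}\cite{dickman-porter}.

(3) If $O_0\supseteq O_1\supseteq\cdots$ are nonempty open sets of an H-closed space $X$, then $\bigcap_n\cl O_n\neq\emptyset$. Otherwise the increasing open sets $X-\cl O_n$ would cover $X$, although none of them is dense.
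\end{rmk}

General references for these notions are \cite{bps} and \cite{porter-woods}.

\begin{dfn}
A partition $X$ of a compact space $K$ into nonempty closed sets is {\sl irreducible} if every nonempty open subset of $K$ contains a member of $X$. For $U\subseteq K$ put
$$\Box U=\{P\in X: P\subseteq U\},\qquad \Diamond U=\{P\in X: P\cap U\neq\emptyset\}.$$
We give $X$ the topology with base $\{\Box U: U \mbox{ is open in } K\}$. A subset of $K$ is {\sl saturated} if it is a union of members of $X$.
\end{dfn}

This is the upper Vietoris topology, which is in general coarser than the quotient topology. Its use for describing minimal Hausdorff spaces is classical (see \cite{vermeer-wattel}\cite{porter-woods}). We prove all the facts about it that we need.

\begin{rmk}\label{basic}
Let $X$ be an irreducible partition of $K$.

(1) Since $K$ is normal, $X$ is Hausdorff. If $F\subseteq K$ is closed, then $\Diamond F=X-\Box(K-F)$ is closed.

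(2) The members of $X$ are compact, so the sets $\Box U$, with $U$ a finite union of members of a given base of $K$, form a base of $X$. Thus if $K$ has weight at most $\kappa$, where $\kappa$ is infinite, then so does $X$.

(3) If $U\subseteq K$ is open, then $\Diamond U\subseteq\cl(\Box U)$. Indeed, if $P\in\Diamond U$ and $V\supseteq P$ is open, then the nonempty open set $U\cap V$ contains a member of $X$. Hence $\Box U\cap\Box V\neq\emptyset$.
\end{rmk}

\begin{rmk}\label{completion}
Let $\mathcal A$ be any family of pairwise disjoint nonempty closed subsets of a compact space $K_0$. Put $K=K_0\times(\omega+1)$ and identify $K_0$ with $K_0\times\{\omega\}$. Since $K-K_0$ is dense in $K$,
$$X(K_0,\mathcal A)=\mathcal A\cup\Big\{\{p\}: p\in K-\bigcup\mathcal A\Big\}$$
is an irreducible partition of $K$, and $\mathcal A$ has empty interior in it.
\end{rmk}

For the rest of this section, $X$ is an irreducible partition of a compact space $K$. For an ultrafilter $\uu$ on the set $X$, define
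$$L(\uu)=\{p\in K: \Diamond W\in\uu \mbox{ for every open } W\ni p\}.$$
This set is closed, and $L(\uu)\subseteq\cl(\bigcup\mathcal S)$ for every $\mathcal S\in\uu$.

\begin{lem}\label{limits}
Let $\uu$ be an ultrafilter on $X$.

(1) $L(\uu)\neq\emptyset$. If $L(\uu)\subseteq P$ for some $P\in X$, then $\uu$ converges to $P$.

(2) If the set of one-point members of $X$ belongs to $\uu$, then $\uu$ converges.

(3) If $P\in X$ meets $L(\uu)$, then $\cl O\in\uu$ for every open neighbourhood $O$ of $P$ in $X$.

(4) Let $\mathcal S\in\uu$, and choose a point $s(P)\in P$ for each $P\in\mathcal S$. Then the limit in $K$ of $s(P)$ along $\uu$ belongs to $L(\uu)$.
\end{lem}

\begin{proof}
(1) Let $U\supseteq L(\uu)$ be open. The compact set $K-U$ is covered by open sets $W_1,\dots,W_n$ such that $\Diamond W_j\notin\uu$ for each $j$. Then
$$\Box U\supseteq X-(\Diamond W_1\cup\cdots\cup\Diamond W_n)\in\uu.$$
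So $\Box U\in\uu$ for every such $U$. Both assertions follow, the first because $\Box\emptyset=\emptyset$.

(2) If $W$ and $W'$ are disjoint, then $\Diamond W\cap\Diamond W'$ has no one-point member. Hence $L(\uu)$ consists of a single point, and (1) applies.

(3) Choose an open $U\subseteq K$ with $P\in\Box U\subseteq O$. As $U$ meets $L(\uu)$, we have $\Diamond U\in\uu$. By Remark \ref{basic} (3), $\Diamond U\subseteq\cl O$.

(4) If $W$ is an open neighbourhood of the limit, then $\Diamond W\supseteq s^{-1}(W)\in\uu$.
\end{proof}

\begin{lem}\label{fibers}
Let $f: X\lra Z$ be a continuous mapping into a space $Z$, let $z\in Z$, and put $H=\bigcup f^{-1}(z)$.

(1) If $\uu$ is an ultrafilter on $X$ and $f(\uu)$ converges to $z$, then $L(\uu)\subseteq H$.

(2) $H$ is closed in $K$.
\end{lem}

\begin{proof}
(1) Suppose that $P\in X$ meets $L(\uu)$ and $f(P)\neq z$. Take disjoint open sets $V\ni f(P)$ and $V'\ni z$. Then $f^{-1}(V')\in\uu$, and $\cl f^{-1}(V)\in\uu$ by Lemma \ref{limits} (3). These two sets are disjoint, a contradiction.

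(2) Let $p\in\cl H$. The sets $f^{-1}(z)\cap\Diamond W$, for $W$ an open neighbourhood of $p$, form a filter base. Let $\uu$ be an ultrafilter containing them. Then $p\in L(\uu)$ and $f(\uu)$ converges to $z$. By (1), $p\in H$.
\end{proof}

Each of our three constructions will be checked with the following criteria.

\begin{prop}\label{criteria}
(1) $X$ is minimal Hausdorff.

(2) Let $\mathcal S\subseteq X$. Assume that $L(\uu)$ meets some member of $\mathcal S$ for every ultrafilter $\uu$ with $\mathcal S\in\uu$. Then $\mathcal S$ is an H-set.

(3) Assume that $\Box H\in\uu$ whenever $\uu$ is a non-convergent ultrafilter on $X$ and $H$ is a closed saturated set containing $L(\uu)$. Then $X$ is functionally compact.
\end{prop}

\begin{proof}
We prove (1) and (3) together. Let $f: X\lra Z$ be continuous, $\mathcal S\subseteq X$ closed and $z\in\cl f(\mathcal S)$. Choose an ultrafilter $\uu$ containing the sets $\mathcal S\cap f^{-1}(V)$, for $V$ an open neighbourhood of $z$. Then $f(\uu)$ converges to $z$. By Lemma \ref{fibers}, $H=\bigcup f^{-1}(z)$ is a closed saturated set containing $L(\uu)$.

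If $\uu$ converges to $P$, then $P\in\mathcal S$ and $f(P)=z$, so $z\in f(\mathcal S)$. When $f$ is a bijection this case always occurs, by Lemma \ref{limits} (1), because $H$ is then a member of $X$. Thus every continuous bijection from $X$ onto a space is closed, which proves (1).

If $\uu$ does not converge, the assumption of (3) gives $f^{-1}(z)=\Box H\in\uu$. Then $f^{-1}(z)$ meets $\mathcal S$, and again $z\in f(\mathcal S)$. This proves (3).

For (2), suppose that $\mathcal O$ is an open cover of $\mathcal S$ such that the closures of no finite subfamily cover $\mathcal S$. There is an ultrafilter $\uu$ containing $\mathcal S$ and all the sets $X-\cl O$ with $O\in\mathcal O$. Take $P\in\mathcal S$ meeting $L(\uu)$, and $O\in\mathcal O$ with $P\in O$. Lemma \ref{limits} (3) gives $\cl O\in\uu$, a contradiction.
\end{proof}

\section{Existence of functionally compact embeddings}

Fix a space $Y$, an infinite cardinal $\kappa$, and a base $\mathcal B$ of $Y$ with $|\mathcal B|\le\kappa$. We first represent the points of $Y$ by closed subsets of the Cantor cube $M=\{0,1\}^{\mathcal B}$.

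For $y\in Y$, let $Q_y$ be the set of all $m\in M$ such that, for every $U\in\mathcal B$,
\begin{equation}\label{conditions}
m(U)=1 \mbox{ if } y\in U,\qquad m(U)=0 \mbox{ if } y\notin\cl U.
\end{equation}
Define $e(y)\in Q_y$ by letting $e(y)(U)=1$ if and only if $y\in U$. Put
$$R_0=\bigcup_{y\in Y}Q_y,\qquad R_1=M-R_0.$$

\begin{lem}\label{cube}
(1) The sets $Q_y$ are nonempty, closed and pairwise disjoint.

(2) The sets $\{y\in Y: Q_y\subseteq V\}$, with $V$ open in $M$, form a base of $Y$.

(3) If $\vv$ is a non-convergent ultrafilter on $Y$, then the limit of $e(y)$ along $\vv$ belongs to $R_1$.
\end{lem}

\begin{proof}
(1) Only disjointness needs proof. If $y\neq y'$, there is $U\in\mathcal B$ with $y\in U$ and $y'\notin\cl U$. The coordinate $U$ equals $1$ on $Q_y$ and $0$ on $Q_{y'}$.

(2) Let $Q_y\subseteq V$ with $V$ open. By compactness, finitely many of the conditions (\ref{conditions}) already define a subset of $V$. These finitely many conditions are also imposed on $Q_{y'}$ for all $y'$ in some neighbourhood of $y$. So the sets in question are open. They include every $U\in\mathcal B$: take $V=\{m: m(U)=1\}$, and note that $e(y)\in Q_y-V$ when $y\notin U$.

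(3) The limit $r$ satisfies $r(U)=1$ if and only if $U\in\vv$. If $r\in Q_y$, then every member of $\mathcal B$ containing $y$ belongs to $\vv$, so $\vv$ converges to $y$.
\end{proof}

Let $S=(\omega+1)\times(\omega+1)$. For $n\in\omega$, consider the row and the column
$$S^0_n=\{n\}\times(\omega+1),\qquad S^1_n=(\omega+1)\times\{n\}.$$
We shall use rows over the points of $R_0$ and columns over the points of $R_1$. Since every row meets every column, a limit that passes from one of $R_0,R_1$ to the other will meet infinitely many members of the partition.

Let $D=M\times\omega$, and let $D^*=D\cup\{\infty\}$ be the one-point compactification of $D$. The topological sum
$$K_0=(M\times S)\oplus(D^*\times D^*)$$
is a compact space of weight at most $\kappa$. For $i\in\{0,1\}$ and $d=(m,n)\in D$, define
$$F^i_d=(\{m\}\times S^i_n)\cup(D^*\times\{d\})\cup\{(d,\infty)\}.$$
We write $F_d=F^i_d$ for the unique $i$ with $m\in R_i$. The sets $F_d$ $(d\in D)$ are closed and pairwise disjoint.

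\begin{rmk}\label{projections}
Fix $i$ and $n$, and put $M_n=M\times\{n\}\subseteq D$. The set
$$\Lambda^i_n=\bigcup_{m\in M}F^i_{(m,n)}=(M\times S^i_n)\cup(D^*\times M_n)\cup(M_n\times\{\infty\})$$
is a disjoint union of three compact sets. Let $\rho^i_n:\Lambda^i_n\lra M$ send all points of $F^i_{(m,n)}$ to $m$. This mapping is a projection on each of the three sets, so it is a continuous surjection.
\end{rmk}

For $y\in Y$, consider the closed set
$$A_y=\bigcup_{m\in Q_y}F_{(m,0)}=(\rho^0_0)^{-1}(Q_y).$$
Put
\begin{align*}
\mathcal Y&=\{A_y: y\in Y\},\\
\mathcal F_0&=\{F_{(m,n)}: m\in R_0,\ n\geq 1\},\\
\mathcal F_1&=\{F_{(m,n)}: m\in R_1,\ n\geq 0\}.
\end{align*}
Then $\mathcal A=\mathcal Y\cup\mathcal F_0\cup\mathcal F_1$ is a family of pairwise disjoint nonempty closed subsets of $K_0$. Every $F_d$ is contained in a member of $\mathcal A$, and every member of $\mathcal A$ contains some $F_d$.

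Let $K$ and $X=X(K_0,\mathcal A)$ be as in Remark \ref{completion}. By Remark \ref{basic} (2), the weight of $X$ is at most $\kappa$.

\begin{lem}\label{embedding}
The mapping $y\mapsto A_y$ is a homeomorphism from $Y$ onto $\mathcal Y$, and $\mathcal Y$ is closed and nowhere dense in $X$.
\end{lem}

\begin{proof}
Write $\Lambda=\Lambda^0_0$ and $\rho=\rho^0_0$. For open sets $U\subseteq K$ and $V\subseteq M$ we have
\begin{align*}
A_y\subseteq U &\iff Q_y\subseteq M-\rho(\Lambda-U),\\
Q_y\subseteq V &\iff A_y\subseteq K-\rho^{-1}(M-V).
\end{align*}
The sets $M-\rho(\Lambda-U)$ and $K-\rho^{-1}(M-V)$ are open. So the first assertion follows from Lemma \ref{cube}.

The members of $X$ meeting $M\times\{(0,0)\}$ are the sets $A_y$ and the sets $F_{(m,0)}$ with $m\in R_1$. Those meeting $M\times\{(0,1)\}$ are the sets $A_y$ and the sets $F_{(m,1)}$ with $m\in R_1$. Hence
$$\mathcal Y=\Diamond(M\times\{(0,0)\})\cap\Diamond(M\times\{(0,1)\})$$
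is closed. It has empty interior by Remark \ref{completion}.
\end{proof}

\begin{lem}\label{hull}
Let $H\subseteq K$ be closed and saturated. Each of the following conditions implies $\mathcal A\subseteq\Box H$:

(a) $D^*\times\{\infty\}\subseteq H$;

(b) $\{m\}\times S^i_n\subseteq H$ for some $i\in\{0,1\}$, $n\in\omega$ and $m\in R_{1-i}$.
\end{lem}

\begin{proof}
Under (a), $H$ contains the point $(d,\infty)$ of $F_d$ for every $d\in D$. So $H$ meets every member of $\mathcal A$, and being saturated, it contains them all.

Assume (b), and let $k\in\omega$. Since $m\in R_{1-i}$, the set $F_{(m,k)}$ contains $\{m\}\times S^{1-i}_k$, which meets $\{m\}\times S^i_n$. Thus $H$ meets $F_{(m,k)}$. As $F_{(m,k)}$ lies in a member of $X$, we get
$$D^*\times\{(m,k)\}\subseteq F_{(m,k)}\subseteq H.$$
The points $(m,k)$ converge to $\infty$ in $D^*$ as $k$ increases. Since $H$ is closed, (a) holds.
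\end{proof}

\begin{lem}\label{fc}
The space $X$ is functionally compact.
\end{lem}

\begin{proof}
We verify the assumption of Proposition \ref{criteria} (3). Let $\uu$ be a non-convergent ultrafilter on $X$, and let $H\supseteq L(\uu)$ be closed and saturated. By Lemma \ref{limits} (2), $\mathcal A\in\uu$. It is therefore enough to show that $H$ satisfies (a) or (b) of Lemma \ref{hull}.

Case 1. $\mathcal Y\in\uu$.

By Lemma \ref{embedding}, $\uu$ corresponds to a non-convergent ultrafilter $\vv$ on $Y$. By Lemma \ref{cube} (3), the limit $r$ of $e(y)$ along $\vv$ lies in $R_1$. For each $s\in S^0_0$ we have $(e(y),s)\in A_y$ for all $y$, so $(r,s)\in L(\uu)$ by Lemma \ref{limits} (4). Thus $\{r\}\times S^0_0\subseteq H$, and (b) holds.

Case 2. $\mathcal F_i\in\uu$ for some $i\in\{0,1\}$.

Each member of $\mathcal F_i$ equals $F^i_d$ for a unique $d\in D$. Let $d^*\in D^*$ be the limit of this index $d$ along $\uu$.

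Suppose that $d^*=\infty$. For each $b\in D^*$ we have $(b,d)\in F^i_d$ for all $d$, so $(b,\infty)\in L(\uu)$ by Lemma \ref{limits} (4). Thus (a) holds.

Suppose that $d^*=(m,n)\in D$. For every closed neighbourhood $V$ of $m$, the members of $\mathcal F_i$ with index in $V\times\{n\}$ form a set belonging to $\uu$. Their union lies in the closed set $(\rho^i_n)^{-1}(V)$, and hence so does $L(\uu)$. Intersecting over all $V$ gives
$$L(\uu)\subseteq F^i_{(m,n)}.$$
If $m\in R_i$, then $F^i_{(m,n)}=F_{(m,n)}$ lies in a member of $X$, and $\uu$ converges by Lemma \ref{limits} (1), contrary to assumption. So $m\in R_{1-i}$. For each $s\in S^i_n$, the member of $\mathcal F_i$ with index $(m',n)$ contains $(m',s)$, so $(m,s)\in L(\uu)$ by Lemma \ref{limits} (4). Thus $\{m\}\times S^i_n\subseteq H$, and (b) holds.
\end{proof}

Lemmas \ref{embedding} and \ref{fc} together give the main result.

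\begin{thm}\label{main}
Let $\kappa$ be an infinite cardinal. Every Hausdorff space of weight at most $\kappa$ is homeomorphic to a closed nowhere dense subspace of a functionally compact Hausdorff space of weight at most $\kappa$.
\end{thm}

\begin{cor}
Every Hausdorff space embeds as a closed subspace in a CFC space.
\end{cor}

\begin{rmk}
(1) In Theorem \ref{main}, ``functionally compact'' cannot be replaced by ``C-compact'', because the space of rational numbers is not an H-set in any space (see \cite{mcneill}).

(2) Dense embeddings do not exist in general. An H-closed space is closed in every space containing it, so it embeds densely in a functionally compact space only if it is itself functionally compact.
\end{rmk}

\section{A C-compact space can be of the first category}

Let $C=\{0,1\}^{\omega}$ be the Cantor set. For $t\in C$ and $n\in\omega$, let $[t|n]$ be the clopen set of all sequences that agree with $t$ in the first $n$ coordinates. Fix a countable dense subset $Q=\{q_0,q_1,\dots\}$ of $C$, listed without repetition.

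For $k\in\omega$, put $U_k=[q_k|k]$ and
$$E_k=(U_k\times\{q_k\})\cup\bigcup_{j:\ q_j\in U_k}\big(\{q_j\}\times[q_k|k+j]\big).$$
Let $\Delta$ be the diagonal of $C\times C$, and define
$$K=\Delta\cup\bigcup_{k\in\omega}E_k.$$
For $t\in C-Q$, put
$$P_t=K\cap\big((\{t\}\times C)\cup(C\times\{t\})\big).$$
In this section, $X$ consists of the sets $P_t$ $(t\in C-Q)$ and the one-point subsets of $K\cap(Q\times Q)$.

\begin{lem}\label{meager partition}
$K$ is compact, and $X$ is an irreducible partition of $K$. Every nonempty open subset of $X$ has infinitely many one-point members.
\end{lem}

\begin{proof}
Consider a convergent sequence of points of $E_k$. Either it has a subsequence in one of the closed sets listed in the definition of $E_k$, or it has a subsequence along which the index $j$ tends to infinity. In the second case its limit lies in $U_k\times\{q_k\}$. So $E_k$ is closed. Since $E_k\subseteq U_k\times U_k$ and the diameters of the sets $U_k$ tend to $0$, a convergent sequence meeting infinitely many $E_k$ with distinct terms has its limit in $\Delta$. Hence $K$ is closed in $C\times C$.

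Each $P_t$ is closed and contains $(t,t)$. Every point of $K-\Delta$ has at least one coordinate in $Q$, so the sets $P_t$ are pairwise disjoint. Their union is $K-(Q\times Q)$. Thus $X$ is a partition of $K$.

Finally, $K$ is the union of $\Delta$ and of sets of the forms $U\times\{q\}$ and $\{q\}\times U$, with $U$ clopen and $q\in Q$. Each of these sets is a Cantor set in which the points of $Q\times Q$ are dense. So every nonempty open subset of $K$ contains infinitely many points of $Q\times Q$, which gives the remaining assertions.
\end{proof}

\begin{lem}\label{c-compact}
The space $X$ is C-compact.
\end{lem}

\begin{proof}
Let $\mathcal S\subseteq X$ be closed, and let $\uu$ be an ultrafilter with $\mathcal S\in\uu$. By Proposition \ref{criteria} (2), it suffices to find a member of $\mathcal S$ that meets $L(\uu)$.

If $L(\uu)$ is contained in a member $P$ of $X$, then $\uu$ converges to $P$, so $P\in\mathcal S$ and we are done. Assume that this is not the case. The proof of Lemma \ref{limits} (2) then shows that $\{P_s: s\in C-Q\}\in\uu$. Let $t\in C$ be the limit of the index $s$ along $\uu$.

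Claim 1. $t\in Q$.

For every clopen set $V\ni t$ we have $\{P_s: s\in V-Q\}\in\uu$, and hence
$$L(\uu)\subseteq(V\times C)\cup(C\times V).$$
So every point of $L(\uu)$ has a coordinate equal to $t$. If $t\notin Q$, this means that $L(\uu)\subseteq P_t$, contrary to assumption.

Write $t=q_k$.

Claim 2. $U_k\times\{q_k\}\subseteq L(\uu)$.

Let $q_j\in U_k$. For every $s\in[q_k|k+j]-Q$ we have $(q_j,s)\in P_s$. By Lemma \ref{limits} (4), $(q_j,q_k)\in L(\uu)$. The claim follows because $Q\cap U_k$ is dense in $U_k$ and $L(\uu)$ is closed.

Both $\mathcal S$ and $\{P_s: s\in U_k-Q\}$ belong to $\uu$. So there is $s\in U_k-Q$ with $P_s\in\mathcal S$. By Claim 2, $(s,q_k)\in P_s\cap L(\uu)$.
\end{proof}

\begin{thm}\label{category}
There is a nonempty second countable C-compact Hausdorff space which is a countable union of nowhere dense subsets.
\end{thm}

\begin{proof}
The space $X$ is second countable by Remark \ref{basic} (2), and C-compact by Lemma \ref{c-compact}. Since $U_0=C$, each $P_t$ contains both $(t,t)$ and $(t,q_0)$. So all the sets $P_t$ belong to the closed set
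$$\mathcal N=\Diamond\Delta\cap\Diamond(C\times\{q_0\}).$$
The only one-point member of $\mathcal N$ is $\{(q_0,q_0)\}$. By Lemma \ref{meager partition}, $\mathcal N$ is nowhere dense and $X$ has no isolated points. As $X-\mathcal N$ is countable, the theorem follows.
\end{proof}

\begin{rmk}
A space is {\sl seminormal} if every closed set has a neighbourhood base of regular open sets. Seminormal H-closed spaces are C-compact \cite{viglino-seminormal}, but the converse fails \cite{goss-viglino}. Theorem \ref{category} does not extend to this smaller class, whose members are all Baire spaces.

Indeed, let $V$ be an open set of a seminormal space $Z$, and let $x\in V$. Choose a regular open set $W$ with $Z-V\subseteq W\subseteq Z-\{x\}$. The open set $Z-\cl W$ has closure $Z-W$, which contains $x$ and is contained in $V$. If $Z$ is also H-closed, the usual proof of the Baire theorem now goes through by Remark \ref{known facts} (3).
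\end{rmk}

\section{An H-set need not be a Kat\v{e}tov space}

Completely metrizable spaces are Kat\v{e}tov \cite{porter-vermeer}, and the $\theta$-closure of any subset of an H-closed space is both an H-set and a Kat\v{e}tov space (see \cite{porter-tikoo}). The standard non-Kat\v{e}tov spaces, namely the countable spaces without isolated points, are never H-sets \cite{mcneill}. To separate the two notions we use the following necessary condition, a countable form of the description of Kat\v{e}tov spaces by partitions of compact spaces (compare \cite{porter-vermeer}). As before, $C$ is the Cantor set.

\begin{lem}\label{code}
Let $A$ be a Kat\v{e}tov subspace of a compact metrizable space $T$. Then there is a closed set $\Gamma\subseteq T\times C$ such that

(i) the projection of $\Gamma$ to $T$ contains $A$;

(ii) every nonempty section $\Gamma^z=\{t\in T: (t,z)\in\Gamma\}$ meets $A$ in exactly one point.
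\end{lem}

\begin{proof}
Let $\sigma$ be an H-closed Hausdorff topology on $A$ contained in the subspace topology. The set of pairs of distinct points of $A$ is separable and metrizable, hence Lindel\"of. So there are $\sigma$-open sets $V_n,V_n'$ $(n\in\omega)$ with $V_n\cap V_n'=\emptyset$ such that every such pair lies in some $V_n\times V_n'$.

Put $W^0_n=V_n$ and $W^1_n=A-\cl_\sigma V_n$. For $z\in C$ and $k\in\omega$, let
$$O_k(z)=\bigcap_{n<k}W^{z(n)}_n,$$
with $O_0(z)=A$. Define
\begin{align*}
Z&=\{z\in C: O_k(z)\neq\emptyset \mbox{ for all } k\},\\
\Gamma_0&=\{(a,z)\in A\times C: a\in\cl_\sigma O_k(z) \mbox{ for all } k\}.
\end{align*}
The set $O_k(z)$ depends only on the first $k$ coordinates of $z$. Hence $Z$ is closed in $C$, and $\Gamma_0$ is closed in the subspace $A\times C$ of $T\times C$. Clearly $\Gamma_0\subseteq A\times Z$.

Let $a\in A$. Each $W^0_n\cup W^1_n$ is $\sigma$-dense, so we can choose $z(0),z(1),\dots$ successively in such a way that $a\in\cl_\sigma O_k(z)$ for all $k$. Thus $\Gamma_0$ projects onto $A$.

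Let $z\in Z$. By Remark \ref{known facts} (3), there is $a\in A$ with $(a,z)\in\Gamma_0$. This point is unique. Indeed, if $(a,b)\in V_n\times V_n'$, then $a\notin\cl_\sigma W^1_n$ and $b\notin\cl_\sigma W^0_n$, so $a$ and $b$ cannot both lie in $\cl_\sigma W^{z(n)}_n$.

Let $\Gamma$ be the closure of $\Gamma_0$ in $T\times C$. Then $\Gamma\subseteq T\times Z$ and $\Gamma\cap(A\times C)=\Gamma_0$, so (i) and (ii) hold.
\end{proof}

From now on $T=C\times\mathbb Z_5$, where $\mathbb Z_5$ is the discrete cyclic group of order $5$. For an arbitrary function $g: C\lra\mathbb Z_5$, consider the subspace
$$A_g=\bigcup_{c\in C}\{c\}\times\{g(c),\,g(c)+2\}$$
of $T$.

\begin{lem}\label{h-set}
For every $g$, the space $A_g$ is homeomorphic to a closed H-set of a second countable minimal Hausdorff space.
\end{lem}

\begin{proof}
For $t=(c,i)\in T$, put $B_t=\{(c,i),(c,i+1)\}$. The members of $\mathcal A=\{B_t: t\in A_g\}$ are pairwise disjoint, and they cover four of the five points of each set $\{c\}\times\mathbb Z_5$. Let $X=X(T,\mathcal A)$. It is second countable and minimal Hausdorff, by Remark \ref{basic} (2) and Proposition \ref{criteria} (1).

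The bijection $t\mapsto B_t$ from $A_g$ onto $\mathcal A$ is continuous, since both points of $B_t$ depend continuously on $t$. It is a homeomorphism because, for $V\subseteq C$,
$$t\in V\times\{i\}\iff B_t\subseteq V\times\{i,i+1\}.$$
The set $X-\mathcal A$ is the union of the five open sets $\Box(C\times\{i\}\times(\omega+1))$, so $\mathcal A$ is closed.

Let $\uu$ be an ultrafilter on $X$ with $\mathcal A\in\uu$, and let $(c,i)\in T$ be the limit of the index $t$ along $\uu$. By Lemma \ref{limits} (4), $L(\uu)$ contains $(c,i)$ and $(c,i+1)$. At least one of these two points lies in a member of $\mathcal A$. By Proposition \ref{criteria} (2), $\mathcal A$ is an H-set.
\end{proof}

\begin{lem}\label{not katetov}
There is a function $g$ such that $A_g$ is not Kat\v{e}tov.
\end{lem}

\begin{proof}
Let $\mathfrak c=|C|$. List as $\{\Gamma_\alpha:\alpha<\mathfrak c\}$ all closed subsets of $T\times C$ whose projection to $T$ meets $\{c\}\times\mathbb Z_5$ for every $c\in C$. We define $g$ by recursion, at no more than two points in each step. Step $\alpha$ will ensure that $\Gamma_\alpha$ violates (ii) of Lemma \ref{code} for $A=A_g$.

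Before step $\alpha$, $g$ is defined on a set $C_\alpha$ with $|C_\alpha|<\mathfrak c$. Choose $c\in C-C_\alpha$ and a section $G=\Gamma_\alpha^z$ such that
$$I=\{i\in\mathbb Z_5: (c,i)\in G\}\neq\emptyset.$$

Case 1. There is $(c',i')\in G$ with $c'\notin C_\alpha\cup\{c\}$. Put $g(c')=i'$ and choose $g(c)\in I$. Then $|G\cap A_g|\geq 2$.

Case 2. Case 1 fails, and $G$ contains one of the points already placed in $A_g$. Choose $g(c)\in I$. Again $|G\cap A_g|\geq 2$.

Case 3. Cases 1 and 2 both fail. Then $G\cap A_g$ will be contained in $\{c\}\times\mathbb Z_5$, however $g$ is extended. The sum
$$\sum_{i\in\mathbb Z_5}|I\cap\{i,i+2\}|=2|I|$$
is even, so its five terms cannot all equal $1$. Put $g(c)=i$, where $|I\cap\{i,i+2\}|\neq 1$. Then $|G\cap A_g|\neq 1$.

After the recursion, extend $g$ arbitrarily to $C$. If $A_g$ were Kat\v{e}tov, the set $\Gamma$ given by Lemma \ref{code} would be one of the sets $\Gamma_\alpha$ by (i), and step $\alpha$ would contradict (ii).
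\end{proof}

Combining the last two lemmas, we obtain the following.

\begin{thm}\label{hset theorem}
There is a second countable minimal Hausdorff space containing a closed, zero-dimensional, metrizable H-set which is not a Kat\v{e}tov space.
\end{thm}

A mapping $h: Z\lra X$ is {\sl $\theta$-continuous} if for every $z\in Z$ and every open $V\ni h(z)$ there is an open $W\ni z$ with $h(\cl W)\subseteq\cl V$. Vermeer \cite{vermeer} conjectured that every H-set of a space $X$ is the image of a compact space under a $\theta$-continuous mapping into $X$. This was disproved by Bella and Yaschenko \cite{bella-yaschenko}, and for Urysohn spaces by McNeill \cite{mcneill}, using H-sets of large cardinality. Theorem \ref{hset theorem} yields a counterexample with a countable base.

\begin{cor}
There is an H-set $A$ of a second countable minimal Hausdorff space $X$ such that no $\theta$-continuous mapping from a compact space into $X$ has image $A$.
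\end{cor}

\begin{proof}
Take $X$ and $A$ from Theorem \ref{hset theorem}, and suppose that $h: Z\lra X$ is $\theta$-continuous, with $Z$ compact and $h(Z)=A$. Since $X$ is Hausdorff, the graph of $h$ is closed in $Z\times X$. Hence the fibers of $h$ are compact, and $h$ maps closed sets to closed sets.

We use the minimality argument familiar from irreducible mappings and from the topological Rudin lemma \cite{heckmann-keimel}. The intersection of a chain of closed subsets of $Z$, each meeting $h^{-1}(a)$ for all $a\in A$, still meets all these fibers. By Zorn's Lemma there is a minimal closed set $K$ with this property. By minimality,
$$X'=\{K\cap h^{-1}(a): a\in A\}$$
is an irreducible partition of $K$. So $X'$ is minimal Hausdorff, and in particular H-closed.

The bijection $a\mapsto K\cap h^{-1}(a)$ from $A$ onto $X'$ is continuous, because the preimage of $\Box U$ is $A-h(K-U)$. Thus $A$ is Kat\v{e}tov, a contradiction.
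\end{proof}

\end{document}
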